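# Guaranteed emergence of genuine entanglement with mixed states and thermal environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** When one member of an entangled pair interacts with an environment, the bipartite entanglement can become genuinely tripartite. The known Kraus-operator conditions for this conversion assume three qubits in a pure state. Here we allow arbitrary mixed states and arbitrary dimensions. We prove that an interaction converting *every* entangled input exists if and only if zero belongs to the spectrum of the initial state of the environment. A finite environment at nonzero temperature therefore never guarantees the conversion. For a pair of qubits we determine, up to a universal factor, the negativity above which the best interaction always succeeds. It lies between $1/(39\kappa)$ and $2/\kappa$, where $\kappa$ is the ratio of the extreme eigenvalues of the environment state, whatever its dimension. The lower bound follows from one explicit biseparable decomposition that is valid for all interactions. We also make the three-qubit classification exact and extend it to mixed inputs.

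## I. Introduction

The entanglement that an open system loses is often shared with its environment in multipartite form. It is therefore natural to ask which interactions are certain to produce genuine multipartite entanglement, and under which conditions they exist.

Valdés-Hernández, Brauer and Zamora [1] studied this question for two entangled qubits $S'$ and $S$, with $S$ coupled to a third qubit $E$. They found a necessary and sufficient condition on the Kraus operators for GHZ-type entanglement, a sufficient one for W-type entanglement, and state-dependent conditions for biseparability. These were later applied to teleportation [2]. Both the pair and the environment were assumed to be pure.

Other work shows that suitable local extensions of a bipartite entangled state are genuinely entangled [3,4], and that isometries convert nonclassicality into multipartite entanglement [5]. These constructions confine the output to a special subspace, which a unitary cannot do when the environment has full rank. Limits imposed by mixedness are known for global unitaries acting on thermal states [6], and for bipartite entanglement generation assisted by maximally mixed ancillas [7]. Also related are the channels that preserve all bipartite entanglement [8], and the unitaries that induce a given type of channel for every ancilla state [9]. None of these results decides whether the guarantee of Ref. [1] survives when both the pair and the environment are mixed.

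Here we settle this question. In every dimension, an interaction that converts all entangled inputs exists exactly when the environment state has no bounded inverse. For a pair of qubits and a thermal environment of spectral width $\Delta$, the entanglement needed to guarantee the conversion is of order $e^{-\beta\Delta}$. The first statement resembles the impossibility of cooling to a pure state with a finite thermal bath [10]. It does not follow from counting ranks, however, since all entangled *pure* inputs can be converted even at infinite temperature.

Section II fixes the setting. Section III gives a criterion for a given interaction, and Section IV shows that it fails for every environment of full rank. Section V constructs the biseparable decomposition. The main results are derived in Section VI and illustrated in Section VII, and Section VIII concludes.

## II. Evolution and entanglement classes

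The system $S$ has finite dimension $d\ge2$, and $S'$ has any finite dimension. The pair is initially in a state $\rho$, and $E$ is in a state $\sigma$. A unitary $U$ on $S+E$ produces

$$
\Omega_U(\rho)=U(\rho\otimes\sigma)U^\dagger. \tag{1}
$$

Identity factors are omitted. The space $\mathcal H_E$ is finite-dimensional, except in Sections VI A and VII C, where it may be any separable Hilbert space.

A positive operator is *biseparable* if it lies in the trace-norm closed convex cone generated by operators that are separable across one of the cuts $S'|SE$, $S|S'E$, $E|S'S$. Otherwise it is *genuinely entangled*. Local filters preserve biseparability. We call $U$ *universal* for $\sigma$ if $\Omega_U(\rho)$ is genuinely entangled for every entangled $\rho$.

For three qubits, genuinely entangled pure states belong to the W or the GHZ class [11]. A mixed state is assigned to the lowest of the classes biseparable, W, GHZ that suffices to decompose it into pure states [12].

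We write $\rho^\Gamma$ for the partial transpose on $S$, and call $\rho$ NPT if $\rho^\Gamma\not\ge0$. For two qubits this is equivalent to entanglement [13], and we use the negativity

$$
N(\rho)=2\max\{0,-\lambda_{\min}(\rho^\Gamma)\}.
$$

A completely positive map is called PPT if its composition with the transposition $\mathsf T$ is also completely positive.

For $\dim\mathcal H_{S'}=d$, let $F$ be the swap of $S'$ and $S$. The Werner states [14], proportional to $1-tF$ with $|t|\le1$, are NPT exactly when $t>1/d$. The boundary state

$$
\rho_*=\frac{1-F/d}{d^2-1} \tag{2}
$$

is separable. It is the uniform average of $|a\rangle\langle a|\otimes|b\rangle\langle b|$ over orthonormal pairs $a,b$.

## III. Guaranteed emergence in terms of quantum maps

Let $R$ be the support of $\sigma$, and let $L=U(\mathcal H_S\otimes R)$. For $X\ge0$ supported on $R$, define on operators supported on $L$ the map

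$$
\Lambda_X(Y)=\mathrm{Tr}_E\big[\sqrt X\,U^\dagger YU\sqrt X\,\big]. \tag{3}
$$

Its *slices* are obtained by fixing a pure state of one party:

- $\Lambda_X(|s\rangle\langle s|\otimes\,\cdot\,)$, restricted to the subspace $\{f:s\otimes f\in L\}$ of $\mathcal H_E$;
- $\Lambda_X(\,\cdot\,\otimes|f\rangle\langle f|)$, restricted to the subspace $\{s:s\otimes f\in L\}$ of $\mathcal H_S$.

Let $\mathcal B_L$ be the cone of biseparable operators supported on $\mathcal H_{S'}\otimes L$. We show that the following statements are equivalent.

**(a)** $\Omega_U(\rho)$ is genuinely entangled for every NPT state $\rho$.

**(b)** For $\dim\mathcal H_{S'}=d$, the state $\Omega_U(\rho_*)$ is not an interior point of $\mathcal B_L$ among the Hermitian operators on $\mathcal H_{S'}\otimes L$.

**(c)** There is a nonzero $X\ge0$ on $R$ for which all slices of $\Lambda_X$ are PPT.

Statement (a) implies (b) because $\rho_*$ is a limit of NPT Werner states.

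Assume (b). The supporting hyperplane theorem gives a nonzero Hermitian $W$ on $\mathcal H_{S'}\otimes\mathcal H_S\otimes R$ such that

$$
\mathrm{Tr}[W\,U^\dagger BU]\ge0\quad(B\in\mathcal B_L),\qquad \mathrm{Tr}[W(\rho_*\otimes\sigma)]=0. \tag{4}
$$

Products across $S'|SE$ are biseparable, so $W(a)=\langle a|W|a\rangle_{S'}\ge0$ for every unit vector $a$. By Eqs. (2) and (4), the continuous nonnegative function $\mathrm{Tr}[W(a)(|b\rangle\langle b|\otimes\sigma)]$ has zero average over orthonormal pairs. Hence $W(a)$ annihilates $b\otimes R$ whenever $b\perp a$, and

$$
W(a)=|a\rangle\langle a|\otimes X(a),\qquad X(a)\ge0 .
$$

For every orthonormal basis we now have $\mathrm{Tr}_{S'}W=\sum_i|a_i\rangle\langle a_i|\otimes X(a_i)$. This operator therefore commutes with all pure-state projectors of $S$ and equals $1\otimes X$. Thus $X(a)=X$ is constant. Since $\langle a|F|a\rangle_{S'}=|a\rangle\langle a|$, it follows that

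$$
W=F\otimes X,\qquad X\ne0. \tag{5}
$$

Let $\Lambda'$ be a slice of $\Lambda_X$. Applied to pure states in which $S$ or $E$ factorizes, Eq. (4) gives $\mathrm{Tr}[F(\mathrm{id}\otimes\Lambda')(|\psi\rangle\langle\psi|)]\ge0$ for all $\psi$. As $F$ is the partial transpose of $\sum_{ij}|ii\rangle\langle jj|$, this says that the Choi matrix of $(\mathsf T\circ\Lambda')^\dagger$ is positive. Choi's theorem [15] yields (c).

Finally, assume (c). Every biseparable vector of $\mathcal H_{S'}\otimes L$ is either a product across $S'|SE$, or has the factor $S$ or $E$ in a pure state, with the other of the two supported in the domain of the corresponding slice. Hence $\mathrm{id}\otimes\Lambda_X$ maps $\mathcal B_L$ to operators with positive partial transpose. But it maps $\Omega_U(\rho)$ to $\mathrm{Tr}(X\sigma)\,\rho$, with $\mathrm{Tr}(X\sigma)>0$. This proves (a).

For a pair of qubits, (c) is thus necessary and sufficient for converting every entangled input. It depends on $\sigma$ only through its support.

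## IV. Environments of full rank

We now prove that (c) fails for every $U$ when $\sigma$ is invertible, in which case $L$ is the whole space. The argument uses a Schur complement as in the theory of low-rank PPT states [16], together with the holomorphic dependence of the slices on $s$.

Suppose that (c) holds. Let $K$ be the support of $X$, and put $r=\dim K$ and $k=\dim\mathcal H_E$. The operators

$$
C_i(s)=(\langle i|\otimes\sqrt X)\,U^\dagger(|s\rangle\otimes1):\ \mathcal H_E\to K
$$

are linear in $s$. The adjoint of the slice at $s$ maps $|i\rangle\langle j|$ to $C_i^\dagger C_j$. The PPT condition is therefore the positivity of the block matrix with $(i,j)$ entry $C_j^\dagger C_i$. For any two linear combinations $C,C'$ of the $C_i(s)$, it implies

$$
\begin{pmatrix}C^\dagger C&C'^\dagger C\\ C^\dagger C'&C'^\dagger C'\end{pmatrix}\ge0. \tag{6}
$$

### A. Reduction to square matrices

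Fix $s\neq0$, choose $C$ of maximal rank among these combinations, and let $Cf=0$. Equation (6) gives $C^\dagger C'f=0$, so $C'f$ is orthogonal to the range of $C$.

On the other hand, $C'f$ lies in that range [17]. Otherwise, take vectors $f_l$ whose images under $C$ form a basis of the range. The vectors $(C+zC')f_l$ and $(C+zC')f=zC'f$ would be independent for small $z\ne0$, contradicting maximality. Hence $C'f=0$, and

$$
\ker C=\bigcap_i\ker C_i(s)=\{f:\ s\otimes f\in M\}\equiv\mathcal Z_s,\qquad M=[U(\mathcal H_S\otimes K)]^\perp .
$$

In particular, $\dim\mathcal Z_s\ge k-r$. For any orthonormal basis $\{s_i\}$, the space $\bigoplus_i s_i\otimes\mathcal Z_{s_i}$ is contained in $M$, which has dimension $d(k-r)$. The two spaces must coincide.

It follows that $M$ is invariant under every $|s\rangle\langle s|\otimes1$. Thus $M=\mathcal H_S\otimes\mathcal Z$ for a fixed subspace $\mathcal Z$ of dimension $k-r$, and $\mathcal Z_s=\mathcal Z$. Restricted to $\mathcal Z^\perp$, the $C_i(s)$ are $r\times r$ matrices, and for each $s\ne0$ some combination of them is invertible.

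### B. A common eigenvector

Choose fixed coefficients $\alpha_i$ such that $C(s)=\sum_i\alpha_iC_i(s)$ is invertible for all $s$ in some open ball. For $z=(\gamma,s)$, with $\gamma\in\mathbb C^d$ and $s$ in this ball, put

$$
Q(z)=\sum_i\gamma_iC_i(s)\,C(s)^{-1}.
$$

A congruence by $C(s)^{-1}$ turns Eq. (6) into

$$
\begin{pmatrix}1&Q^\dagger\\ Q&Q^\dagger Q\end{pmatrix}\ge0 .
$$

Its Schur complement $Q^\dagger Q-QQ^\dagger$ is positive and traceless, so $Q(z)$ is normal.

The commutator $[Q(z),Q(z')^\dagger]$ is holomorphic in $z$, antiholomorphic in $z'$, and zero for $z=z'$. It therefore vanishes identically. A normal matrix is a polynomial in its adjoint, so all the $Q(z)$ commute. They have a common left eigenvector $\langle w|$, with $0\ne w\in K$.

Consequently the rows $\langle w|C_i(s)$, $i=1,\dots,d$, are all proportional to $\langle w|C(s)$. Set

$$
e=\sqrt X\,w\ne0,\qquad V=U(1\otimes|e\rangle).
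$$

The proportionality says that $(\langle s|\otimes1)V$ has rank at most one on the ball. The same then holds for all $s$, since its minors are polynomials in $\bar s$.

In a linear space of matrices of rank at most one, the nonzero elements share either their kernel or their range. A common kernel is impossible, because $V$ is injective and $d\ge2$. Hence $V=v\otimes|f\rangle$ for some unit vector $f$ and some invertible $v$. The slice at this $f$ is

$$
Y\mapsto\langle e|X|e\rangle\;v^{-1}Y(v^{-1})^\dagger,\qquad \langle e|X|e\rangle>0,
$$

which is not PPT. This contradicts (c). By the equivalence of (b) and (c),

$$
\sigma\text{ invertible}\ \Longrightarrow\ \Omega_U(\rho_*)\text{ is interior to the biseparable cone for every }U. \tag{7}
$$

## V. A biseparable decomposition for all interactions

When $S$ and $S'$ are qubits, Eq. (7) can be made explicit and independent of the dimension of $E$. Let $\tau_i$ and $Z_i$ be the Pauli matrices of $S'$ and $S$, and sum over repeated indices. Write

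$$
A_i=UZ_iU^\dagger=a_i+Z_jb_{ij},\qquad A_iA_k=\delta_{ik}+i\epsilon_{ikl}A_l, \tag{8}
$$

where $a_i$ and $b_{ij}$ are Hermitian operators on $E$. Define

$$
x=\tau_iA_i,\qquad y=\tau_ia_i,\qquad q=a_ia_i,\qquad h=A_ia_i+a_iA_i,\qquad c=i\epsilon_{ikl}\tau_l[A_i,a_k].
$$

The Pauli algebra gives

$$
x^2=3-2x,\qquad xy+yx=h+c,\qquad y^2=q+i\epsilon_{ikl}\tau_la_ia_k. \tag{9}
$$

In particular, $1-x=(1-x)^2/4\ge0$. We construct one separable operator for each cut, in such a way that all terms other than $1$ and $x$ cancel in their sum.

### A. The cut $S|S'E$

Let $\mathsf E(Y)=\frac14(Y+Z_jYZ_j)$. For $Y\ge0$, the operator

$$
Y+2\mathsf E(Y)=\sum_{j=1}^3\tfrac12(Y+Z_jYZ_j)
$$

is separable across this cut, because each summand is $Y$ dephased in a basis of $S$. Take

$$
Y=3(1-x)+\tfrac32\big(1-x+\tfrac23y\big)^2=9-9x+2y-(xy+yx)+\tfrac23y^2 .
$$

Since $\mathsf E(x)=y$ and $y$ commutes with each $Z_j$, we have $\mathsf E(Y)=9-7y-\frac43y^2$. The resulting separable operator is

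$$
B_S=27-9x-12y-h-c-2y^2. \tag{10}
$$

### B. The cut $E|S'S$

For $O\in SO(3)$, the operator $1-O_{ij}\tau_iZ_j$ is four times a rotated singlet projector. Hence

$$
B_E=6\int dO\,(1-O_{ij}\tau_iZ_j)\otimes(1+O_{kl}b_{kl})^2
$$

is separable across this cut, where $dO$ is the normalized Haar measure. The moments of $O$ are

$$
\overline{O_{ij}}=0,\qquad \overline{O_{ij}O_{kl}}=\tfrac13\delta_{ik}\delta_{jl},\qquad \overline{O_{ij}O_{kl}O_{mn}}=\tfrac16\epsilon_{ikm}\epsilon_{jln}.
$$

They give

$$
B_E=6+2b_{kl}b_{kl}-4(x-y)-\tau_iZ_j\,\epsilon_{ikm}\epsilon_{jln}b_{kl}b_{mn}. \tag{11}
$$

Applying $\mathsf E$ to $A_kA_k=3$ shows that $b_{kl}b_{kl}=3-q$. The coefficient of $Z_j$ in the relation $\epsilon_{ikm}A_kA_m=2iA_i$ gives

$$
\epsilon_{ikm}\epsilon_{jln}b_{kl}b_{mn}=2b_{ij}+i\epsilon_{ikm}[b_{kj},a_m].
$$

By Eq. (9), the contraction of the right-hand side with $\tau_iZ_j$ is $2(x-y)+c-2(y^2-q)$. Therefore

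$$
B_E=12-6x+6y-c+2y^2-4q. \tag{12}
$$

### C. The cut $S'|SE$

Let $\mathbf n$ run over the six unit vectors along the coordinate axes. Put $\tau_{\mathbf n}=n_i\tau_i$, and similarly for $A_{\mathbf n}$ and $a_{\mathbf n}$. Define

$$
P=\tfrac12(1-A_{\mathbf n}),\qquad u=A_ka_k,\qquad T=6u+15a_{\mathbf n},
$$

$$
Y_{\mathbf n}=147P+2PT+2T^\dagger P+\tfrac{12}7(2q+a_{\mathbf n}^2).
$$

We first check that $Y_{\mathbf n}\ge0$. Let $l$ run over the two axes orthogonal to $\mathbf n$. Since $PA_{\mathbf n}=-P$, we have $PT=P\big(9a_{\mathbf n}+6\sum_lA_la_l\big)$. For any vector $\psi$, the triangle and Cauchy–Schwarz inequalities give

$$
\|PT\psi\|^2\le\Big(9\|a_{\mathbf n}\psi\|+6\sum_l\|a_l\psi\|\Big)^2\le21\Big(9\|a_{\mathbf n}\psi\|^2+6\sum_l\|a_l\psi\|^2\Big).
$$

That is, $T^\dagger PT\le63(2q+a_{\mathbf n}^2)$. Positivity now follows from

$$
Y_{\mathbf n}=147\big(P+\tfrac2{147}PT\big)^\dagger\big(P+\tfrac2{147}PT\big)+\tfrac4{147}\big[63(2q+a_{\mathbf n}^2)-T^\dagger PT\big].
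$$

The average $B_{S'}$ of $(1+\tau_{\mathbf n})\otimes Y_{\mathbf n}$ over $\mathbf n$ is thus separable across this cut. Odd moments of $\mathbf n$ vanish and $\overline{n_in_j}=\delta_{ij}/3$, so

$$
\begin{aligned}
\overline{(1+\tau_{\mathbf n})(1-A_{\mathbf n})}&=1-\tfrac13x,\\
\overline{(1+\tau_{\mathbf n})(1-A_{\mathbf n})u}+\text{h.c.}&=h-\tfrac23y+\tfrac13c,\\
\overline{(1+\tau_{\mathbf n})(1-A_{\mathbf n})a_{\mathbf n}}+\text{h.c.}&=\tfrac23y-\tfrac13h,\\
\overline{(1+\tau_{\mathbf n})(2q+a_{\mathbf n}^2)}&=\tfrac73q .
\end{aligned}
$$

Combining these with weights $\frac{147}2$, $6$, $15$ and $\frac{12}7$, we obtain

$$
B_{S'}=\tfrac{147}2-\tfrac{49}2x+6y+h+2c+4q. \tag{13}
$$

The sum of Eqs. (10), (12) and (13) is

$$
\boxed{\,B_S+B_E+B_{S'}=\tfrac{225}2\Big(1-\tfrac{79}{225}\,x\Big).\,} \tag{14}
$$

For the Werner state $\rho_p=\frac14(1-p\,\tau_iZ_i)$ and a maximally mixed environment, $\Omega_U(\rho_p)$ is proportional to $1-px$. This input is entangled for $p>1/3$, with negativity $(3p-1)/2$. Equation (14) therefore shows that the Werner state of negativity $2/75$ has a biseparable output for every $U$ and every dimension of $E$.

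## VI. Necessary and sufficient conditions for guaranteed emergence

### A. Existence of a universal interaction

Our first main result holds for every $d\ge2$ and every separable $\mathcal H_E$:

$$
\boxed{\,\text{A universal }U\text{ exists for }\sigma\iff0\in\mathrm{spec}\,\sigma.\,} \tag{15}
$$

Moreover, if $0\notin\mathrm{spec}\,\sigma$, there is one entangled Werner state that no interaction converts.

Suppose first that $0\notin\mathrm{spec}\,\sigma$. Since $\sigma$ has unit trace, $E$ is then finite-dimensional. By Eq. (7), the compact set $\{\Omega_U(\rho_*)\}_U$ lies in the interior of the biseparable cone, and so has positive distance from its complement. All states close enough to $\rho_*$ thus have biseparable outputs for every $U$. These include entangled Werner states.

For the converse we use a support argument of the kind employed in Refs. [3,4]. Choose pairwise nonparallel unit vectors $\phi_1,\dots,\phi_d\in\mathbb C^2$ and unitaries $u_j$ with $u_j|0\rangle=\phi_j$. Let

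$$
U_0=\sum_j|j\rangle\langle j|\otimes u_j,\qquad V_\mu=U_0(1\otimes|\mu\rangle),\quad\mu=0,1.
$$

The isometry $V_0$ maps $\psi=\sum_j\psi_j\otimes|j\rangle$ to $\sum_j\psi_j\otimes|j\rangle\otimes\phi_j$. This vector factorizes across $S|S'E$ or $E|S'S$ only if a single $\psi_j$ is nonzero. It factorizes across $S'|SE$ only if $\psi$ is a product. Every pure-state decomposition of $V_0\rho V_0^\dagger$ is the image of a decomposition of $\rho$. Hence $V_0\rho V_0^\dagger$ is genuinely entangled whenever $\rho$ is entangled.

If $0\in\mathrm{spec}\,\sigma$, we can choose mutually orthogonal pairs of eigenvectors with eigenvalues $\lambda_n>0$ and $\lambda_n'$ such that $\lambda_n'/\lambda_n\to0$. When $\sigma$ has a kernel, a single pair with $\lambda'=0$ suffices. Let $U$ act as $U_0$ on $S$ and each pair, and as the identity elsewhere. Projecting $E$ onto the $n$th pair turns $\Omega_U(\rho)$ into a multiple of

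$$
V_0\rho V_0^\dagger+\frac{\lambda'_n}{\lambda_n}\,V_1\rho V_1^\dagger .
$$

The biseparable cone is closed, so for entangled $\rho$ this operator is genuinely entangled for some $n$. The projection is local, and therefore $\Omega_U(\rho)$ is genuinely entangled as well. This proves Eq. (15).

### B. Dependence on the initial entanglement

Let $S$ and $S'$ be qubits, and let $\sigma$ be invertible, with $\dim\mathcal H_E\ge2$ and $\kappa=\lambda_{\max}/\lambda_{\min}$. The negativity above which the best interaction guarantees the conversion is

$$
\mathcal N(\sigma)=\inf_U\ \sup\{N(\rho):\ \Omega_U(\rho)\text{ is biseparable}\}.
$$

To bound it from below, consider an entangled Werner state of negativity $N$. Then

$$
1-px=(1+N)\big(1-\tfrac x3\big)-N\big(1+\tfrac x3\big).
$$

Let $\lambda_m\in[1,\kappa]$ be the eigenvalues of $\sigma/\lambda_{\min}$, and put $\Pi_m=U(1\otimes|m\rangle\langle m|)U^\dagger$ for the corresponding eigenvectors. The $\Pi_m$ sum to the identity and commute with the $A_i$. Hence

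$$
\big(1\pm\tfrac x3\big)\Pi_m=\overline{(1+\tau_{\mathbf n})\otimes(1\pm A_{\mathbf n})\Pi_m}
$$

is separable across $S'|SE$. Using $1-\frac{79}{225}x=\frac{77}{75}(1-\frac x3)-\frac2{75}(1+\frac x3)$, we can write

$$
\begin{aligned}
\frac{4\,\Omega_U(\rho_p)}{\lambda_{\min}}={}&\frac{75(1+N)}{77}\Big(1-\tfrac{79}{225}x\Big)+\sum_m(\lambda_m-1)(1+N)\big(1-\tfrac x3\big)\Pi_m\\
&+\sum_m\Big[\frac{2(1+N)}{77}-\lambda_mN\Big]\big(1+\tfrac x3\big)\Pi_m .
\end{aligned}
$$

The first term is biseparable by Eq. (14). All other coefficients are nonnegative if $N(77\kappa-2)\le2$. Thus

$$
N(\rho_p)\le\frac2{77\kappa-2}\ \Longrightarrow\ \Omega_U(\rho_p)\text{ is biseparable for every }U. \tag{16}
$$

For the upper bound, let $|0\rangle$ and $|1\rangle$ be orthonormal eigenvectors of $\sigma$ with eigenvalues $\lambda_{\max}$ and $\lambda_{\min}$. Let $U$ be a CNOT from $S$ onto these two levels, and the identity on the others. Project $E$ onto the two levels.

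The gate maps the singlet, with $E$ in $|0\rangle$, to a GHZ state $\Psi$. The operator $1-2|\Psi\rangle\langle\Psi|$ has nonnegative expectation on biseparable states [12], and

$$
U^\dagger\big(1-2|\Psi\rangle\langle\Psi|\big)U=F\otimes|0\rangle\langle0|+1\otimes|1\rangle\langle1| .
$$

Write the normalized negative eigenvector of $\rho^\Gamma$ as $\varphi=(G^\dagger\otimes1)\sum_i|ii\rangle$. Then $\mathrm{Tr}\,G^\dagger G=1$ and $G^\dagger FG=(|\varphi\rangle\langle\varphi|)^\Gamma$. After the filter $G$ is applied to $S'$, the expectation of the witness is

$$
-\tfrac12\lambda_{\max}N(\rho)+\lambda_{\min}\mathrm{Tr}(G\rho G^\dagger).
$$

The last trace is at most $1$, and it equals $1/2$ for Werner states. The output is therefore genuinely entangled whenever $N(\rho)>2/\kappa$, and for Werner states whenever $N>1/\kappa$. Together with Eq. (16), this gives our second main result:

$$
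\boxed{\,\frac1{39\,\kappa}\le\mathcal N(\sigma)\le\frac2\kappa.\,} \tag{17}
$$

Neither bound depends on the dimension of $E$ or on the rest of its spectrum. Up to a universal factor, no interaction outperforms a CNOT on the two extreme levels.

The obstructions in Eqs. (15) and (16) persist if $S'$ also interacts with an initially uncorrelated environment $E'$ of its own. That interaction is local to the group $S'E'$, so the four-party state remains biseparable.

### C. Exact classification for three qubits

Let all three parties be qubits. For a pure state $e$ of $E$, the Kraus operators are $K_\mu=\langle\mu|U|e\rangle$. Define

$$
\Theta(e)=\big[\mathrm{Tr}K_0\,\mathrm{Tr}K_1-\mathrm{Tr}(K_0K_1)\big]^2-4\det(K_0K_1),\qquad D(e)=|\det K_0|+|\det K_1| .
$$

The quantity $\Theta$ is the discriminant of $\det(z_0K_0+z_1K_1)$. Let $\chi$ be the output for the input $(|00\rangle+|11\rangle)/\sqrt2$. It is of GHZ type exactly when $\Theta\ne0$ [1].

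Suppose that $\Theta=0$. The state $\chi$ is $E$-separable exactly when $K_0$ and $K_1$ are linearly dependent. It is $S$-separable exactly when their ranges lie in one line. Both cases are detected by $D$.

First, $|\det K_\mu|\le\frac12\mathrm{Tr}K_\mu^\dagger K_\mu$ gives $D\le1$, with equality only if both operators are multiples of unitaries. If neither vanishes, $K_0^{-1}K_1$ is then normal with a double eigenvalue, and so is a scalar. Conversely, linearly dependent Kraus operators are multiples of one unitary and give $D=1$.

Second, if $D=0$, all combinations of the $K_\mu$ have rank at most one. They cannot share a kernel, because $\sum_\mu K_\mu^\dagger K_\mu=1$, so they share a range. The converse is immediate. Thus the sufficient condition $0<D<1$ of Ref. [1] for W-type entanglement is also necessary.

Every entangled pure input gives an output related to $\chi$ by an invertible operator on $S'$, and every product input gives a biseparable output. Since $E$ is pure, each decomposition of $\Omega_U(\rho)$ comes from a decomposition of $\rho$. For entangled $\rho$, such a decomposition always contains an entangled vector. Hence $\Omega_U(\rho)$ has the class of $\chi$, as summarized in Table I.

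| Condition on the Kraus operators | Evolved state |
|---|---|
| $\Theta\ne0$ | GHZ class |
| $\Theta=0$ and $0<D<1$ | W class |
| $\Theta=0$ and $D=0$ | $S$-separable |
| $\Theta=0$ and $D=1$ | $E$-separable |

*Table I. Classification for a pure qubit environment and any entangled two-qubit input, pure or mixed. Every condition is necessary and sufficient, and none involves the input.*

If instead $\rho$ is pure and entangled while $\sigma$ is mixed, the decompositions of the output correspond to those of $\sigma$. The output is then of GHZ class exactly when $\sigma$ lies outside the convex hull of the pure states with $\Theta(e)=0$. It is biseparable exactly when $\sigma$ lies in the convex hull of those that also have $D(e)\in\{0,1\}$. As $\Theta$ is a binary quartic in $e$, the first hull is either the whole Bloch ball or a polytope with at most four vertices. This is an instance of the zero polytope used for the mixed-state 3-tangle [18].

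## VII. Examples

### A. Partial swap

Let $U=\cos\theta+i\sin\theta\,F_{SE}$, where $F_{SE}$ swaps two qubits and $0<\theta<\pi/2$. For $e=|0\rangle$,

$$
K_0=\begin{pmatrix}e^{i\theta}&0\\0&\cos\theta\end{pmatrix},\qquad K_1=\begin{pmatrix}0&i\sin\theta\\0&0\end{pmatrix}.
$$

Up to phases this is amplitude damping, with $\Theta=0$ and $D=\cos\theta$. The gate commutes with joint rotations of $S$ and $E$, so every pure $e$ gives the W class.

At zero temperature, all entangled inputs are therefore converted. At any temperature, all entangled pure inputs are converted. At any nonzero temperature, however, Eq. (16) exhibits entangled mixed inputs that are not. The obstruction appears only when both the pair and the environment are mixed.

### B. Finite thermal environment

For a Gibbs state whose Hamiltonian has spectral width $\Delta$, we have $\kappa=e^{\beta\Delta}$, and Eq. (17) reads

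$$
\tfrac1{39}\,e^{-\beta\Delta}\le\mathcal N\le2\,e^{-\beta\Delta}.
$$

For $m$ independent spins with level splitting $\omega$, the threshold is of order $e^{-m\beta\omega}$. Adding spins lowers it exponentially but never removes it. At infinite temperature it stays at or above $2/75$, however many spins are used.

### C. Thermal oscillator

A thermal oscillator has eigenvalues accumulating at zero, so a universal interaction exists at every finite temperature. For a qubit $S$, let the state $|1\rangle_S$ control the exchange of the Fock levels $n^2$ and $n^2+n$ for all $n\ge1$. These pairs are disjoint, and their population ratios $e^{-n\beta\omega}$ tend to zero. By Section VI A, this one gate converts every entangled input. No interaction does so once the oscillator is truncated to finitely many levels.

## VIII. Concluding remarks

We determined when the conversion of bipartite into genuine tripartite entanglement can be guaranteed without assuming purity. A universal interaction exists exactly when the environment has levels that are empty or arbitrarily weakly populated. Otherwise some entangled state resists all interactions. For a pair of qubits, the entanglement required is of the order of the ratio between the smallest and largest populations of the environment.

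Three points remain open. The constants in Eq. (17) are not claimed to be optimal. For $d>2$ the obstruction holds for every finite environment, but we have not shown that its size is independent of the dimension of $E$. Finally, although the existence result (15) covers all entangled inputs, the criterion of Section III for a given interaction covers only NPT inputs. Extending it would identify the interactions that also convert all entangled states with positive partial transpose.

## References

[1] A. Valdés-Hernández, V. T. Brauer and F. S. Zamora, *Guaranteed emergence of genuine entanglement in 3-qubit evolving systems*, arXiv:1905.07091.

[2] V. H. T. Brauer and A. Valdés-Hernández, arXiv:2404.09133.

[3] R. Augusiak, M. Demianowicz and J. Tura, arXiv:1803.00279.

[4] K. V. Antipin, arXiv:2104.09664.

[5] B. Regula, M. Piani, M. Cianciaruso, T. R. Bromley, A. Streltsov and G. Adesso, arXiv:1704.04153.

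[6] M. Huber, M. Perarnau-Llobet, K. V. Hovhannisyan, P. Skrzypczyk, C. Klöckl, N. Brunner and A. Acín, arXiv:1404.2169.

[7] T. V. Kondra, P. Barrios Hita, J. Neumann, H. Kampermann and D. Bruß, arXiv:2605.29197.

[8] L. Lami and V. Giovannetti, arXiv:1505.00461.

[9] J. Deschamps, I. Nechita and C. Pellegrini, arXiv:1509.06543.

[10] D. Reeb and M. M. Wolf, New J. Phys. **16**, 103011 (2014).

[11] W. Dür, G. Vidal and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).

[12] A. Acín, D. Bruß, M. Lewenstein and A. Sanpera, Phys. Rev. Lett. **87**, 040401 (2001).

[13] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[14] R. F. Werner, Phys. Rev. A **40**, 4277 (1989).

[15] M.-D. Choi, Linear Algebra Appl. **10**, 285 (1975).

[16] B. Kraus, J. I. Cirac, S. Karnas and M. Lewenstein, Phys. Rev. A **61**, 062302 (2000); P. Horodecki, M. Lewenstein, G. Vidal and I. Cirac, Phys. Rev. A **62**, 032310 (2000).

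[17] H. Flanders, J. London Math. Soc. **37**, 10 (1962).

[18] R. Lohmayer, A. Osterloh, J. Siewert and A. Uhlmann, Phys. Rev. Lett. **97**, 260502 (2006).
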